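\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace,xcolor}
\usepackage[framemethod=tikz]{mdframed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=green!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\congest}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\vcongest}{\ensuremath{\mathsf{VCONGEST}}\xspace}
\newcommand{\MST}{\ensuremath{\mathsf{MST}}\xspace}
\newcommand{\MCDS}{\ensuremath{\mathsf{MCDS}}\xspace}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Cost}{\operatorname{cost}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}:}

\title{Distributed Minimum-Weight Connected Dominating Set\\
from One Hitting Set and One Spanning Tree}
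\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Ghaffari [ICALP'14]: in the
\congest model, a minimum-weight connected dominating set (\MCDS) can be
approximated within a factor $\Oh(\log n)$ in $\tilde{\Oh}(D+\sqrt{n})$ rounds,
with high probability. Here $n$ is the number of nodes and $D$ is the diameter.

The proof is a reduction to a single hitting set instance, which is read off
from the input. Every connected dominating set is a solution of this instance.
Conversely, one minimum spanning tree computation turns any solution into a
connected dominating set of at most three times its cost. The instance is then
solved by a plain sampling procedure.
\end{abstract}

\section{Introduction and Related Work}

A \emph{connected dominating set} (CDS) of a graph is a set of nodes that induces
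a connected subgraph and contains a neighbor of every node outside it. Such sets
serve as communication backbones, and the \MCDS problem asks for the cheapest one
when nodes have weights. This paper revisits its distributed approximation with
small messages. We begin with the two problems to which we reduce it, and with the
algorithm that we simplify.

\subsection{\MCDS, Between Set Cover and \MST}
A CDS must both dominate and connect. Domination is a covering problem, and
because of it no polynomial-time algorithm has ratio $o(\log n)$ unless
$\mathsf{P}=\mathsf{NP}$~\cite{RS}. Connection resembles the minimum spanning
tree (\MST) problem, except that an expensive node may be worth buying because it
joins many pieces at once. The classical $\Oh(\log n)$ approximation of Guha and
Khuller~\cite{GK} first finds a dominating set. It then connects that set with the
greedy Steiner tree algorithm of Klein and Ravi~\cite{KR}, which repeatedly buys
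the most efficient ``spider''.

\subsection{The Known Algorithm under Congestion}
Ghaffari~\cite{Gha} carried out this plan in $\tilde{\Oh}(D+\sqrt n)$ rounds of
the \congest model. Starting from the dominating set of Jia et al.~\cite{JRS}, his
algorithm merges components in $\Oh(\log n)$ phases by buying many efficient stars
in parallel. There are two main difficulties. General stars are hard to evaluate
with small messages, and buying some stars can make others newly efficient. These
are overcome with basic, minimal and augmented stars, a protocol of proposals and
grants, a clean-up step, and a delicate monotonicity lemma.

\subsection{Result}
We give a new proof of the main theorem of~\cite{Gha}.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{theorem}\label{thm:main}
In the \congest model, a randomized algorithm computes in
$\tilde{\Oh}(D+\sqrt n)$ rounds a connected dominating set whose weight is, with
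high probability, within a factor $\Oh(\log n)$ of the minimum.
\end{theorem}
\end{mdframed}

Neither of the difficulties above arises in our proof. The greedy part of the
algorithm buys single nodes, and its constraints are fixed before the first
purchase, so the value of a node can only decrease. We need no stars, no merging
phases and no separate dominating set algorithm. The only results used without
proof are the standard routines for breadth-first search, component
identification and \MST.

The round complexity is $\Oh((D+\sqrt n\log^* n)\log^4 n)$, the same as the bound
proved in~\cite{Gha}, and all local computation takes polynomial time. The
complexity is optimal up to logarithmic factors by~\cite{DS} and
\cite[Appendix~B]{Gha}. The algorithm also works when a node must send the same
message to all its neighbors, a case left open in~\cite{Gha}; see
Section~\ref{sec:open}.

\subsection{Other Related Work}
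To our knowledge, the reduction in Definition~\ref{def:constraints} and
Lemmas~\ref{lem:valid} and~\ref{lem:tree} is new, and~\cite{Gha} is the only
earlier proof of Theorem~\ref{thm:main}. Later work has implemented its
communication primitives more efficiently~\cite{HHW} and has treated the
unweighted case deterministically~\cite{DKM}.

Several of our ingredients are borrowed. The sampling procedure is a weighted form
of the base set cover algorithm of Grunau, Mitrovi\'c, Rubinfeld and
Vakilian~\cite{GMRV}, which descends from Berger, Rompel and Shor~\cite{BRS}. The
constant bound on repeated covering inside Lemma~\ref{lem:sample} is also due
to~\cite{GMRV}, and we include a short proof of it. Dory and Ghaffari~\cite{DG}
likewise run a distributed set cover algorithm whose sets are not adjacent to
their elements. Joining a dominating set along a sparse connected structure is
standard in the unweighted case~\cite{GK,Dub}. Writing the \MST weight as a sum of
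component counts is familiar from Chazelle, Rubinfeld and Trevisan~\cite{CRT}.

The closest relatives of our reduction that we know are online algorithms for
node-weighted Steiner forest~\cite{HLP,BEV}. They pass boundaries of balls, at
several scales, to a facility location algorithm, and their auxiliary instances
are generated as the solution grows.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Distributed Model}
The network is a connected graph $G=(V,E)$ with diameter $D$ and $n\ge 3$ nodes,
smaller networks being trivial. Nodes have distinct $\Oh(\log n)$-bit ids. In each
synchronous round of the \congest model~\cite{Pel}, a node may send $\Oh(\log n)$
bits to each neighbor. \emph{With high probability} means with probability at
least $1-n^{-\beta}$, for any fixed $\beta$. Logarithms are to base $2$.

\paragraph{Problem Statement}
Each node $v$ is given its weight $c(v)$, a nonnegative integer. As in~\cite{Gha},
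the weights are bounded by a polynomial in $n$. Let
$\Cost(S)=\sum_{v\in S}c(v)$, and let $\OPT$ be the least cost of a CDS. At the
end, each node must know whether it belongs to the output.

\paragraph{Notations and basic definitions}
We round every positive weight up to a power of two. This changes the cost of any
set by a factor of at most $2$, so we work with the rounded weights from now on.
Let $W=\max\{1,\max_v c(v)\}$, and for $t\ge 0$ let
\[
V_t=\{v\in V: c(v)\le t\}.
\]
The set $N[v]$ consists of $v$ and its neighbors. The \emph{boundary}
$\partial K$ of a set $K\subseteq V$ consists of the nodes outside $K$ that have a
neighbor in $K$. Note that every superset of a CDS is a CDS.

\paragraph{Basic Tools}
In the following deterministic routines, all values have $\Oh(\log n)$ bits.
\begin{itemize}
\item[(T1)] If each node holds a value, then all nodes can learn the sum, minimum
and maximum in $\Oh(D)$ rounds, over a breadth-first search tree~\cite{Pel}. In
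particular, we may assume that $n$, $W$ and a $2$-approximation of $D$ are known.
\item[(T2)] Let $H$ be a subgraph of $G$ in which each node holds a value and
knows its incident edges. Then in $\Oh(D+\sqrt n\log^* n)$ rounds each node of $H$
can learn the largest (or smallest) value in its component of $H$. This is
Thurimella's algorithm~\cite{Thu}, in the form stated in
\cite[Theorem~B.2]{CGK}.
\item[(T3)] If each node knows the weights of its incident edges, then in
$\Oh(D+\sqrt n\log^* n)$ rounds it can learn which of them belong to an \MST of
$G$, with ties broken by ids~\cite{KP}.
\end{itemize}

\section{The Algorithm for \MCDS}

\subsection{The Outline}
We list $\Oh(n\log n)$ sets of nodes, called constraints, that every CDS must
intersect. We find a set $A$ of cost $\Oh(\OPT\log n)$ that intersects all of
them. We then compute an \MST under edge weights derived from $A$, and output its
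non-leaf nodes.

\subsection{A High-level View of the Constraints}
Suppose that $A$ is a dominating set, and that for a moment all nodes of weight at
most $t$ are free. Some pieces of $A$ still cannot be joined. An \MST would pay
for these pieces one at a time, so we want there to be few of them. We arrange
this by requiring each piece to contain a node of $A$ \emph{heavier than $t$}.
Then there are at most $|A\setminus V_t|$ pieces, and the sum of these numbers
over all $t$ is exactly $\Cost(A)$. The requirement is affordable because an
optimal CDS meets it too, as long as the free nodes alone do not form a CDS.

\begin{definition}[\textbf{Levels and Constraints}]\label{def:constraints}
A \emph{level} is a number $t\in\{0,1,2,4,\dots,W\}$ such that $V_t$ is not a CDS.
The \emph{constraints} are the following sets, listed with multiplicity:
\begin{itemize}
\item $N[v]$, for each node $v$;
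\item $\partial K$, for each level $t$ and each component $K$ of $G[V_t]$.
\end{itemize}
A \emph{hitting set} is a set of nodes that intersects every constraint.
\end{definition}

Since $V_W=V$ is a CDS, there are at most $\log W+1$ levels, and hence at most
$n(\log W+2)$ constraints. Let $M$ be the least power of two that is at least
$n(\log W+2)$.

\subsection{The Algorithm}
Given a set $A\subseteq V$, call a constraint \emph{open} if it is disjoint from
$A$. Let $d(v)$ be the number of open constraints that contain $v$, and let
$\ell=\lceil\log n\rceil$.

\begin{itemize}
\item[\textbf{($\mathcal{S}1$)}] Find the levels, and label the components of
$G[V_t]$ for each level $t$.

\item[\textbf{($\mathcal{S}2$)}] Start with $A=\emptyset$. Run one \emph{phase}
for each price $\lambda=\frac1M,\frac2M,\frac4M,\dots,2W$, in this order. A phase
consists of \emph{iterations} $j=0,1,\dots,\ell$. In iteration $j$, each node $v$
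computes $d(v)$ and is a \emph{candidate} if
\[
c(v)<\lambda\, d(v).
\]
The candidates then join $A$ independently, each with probability
$p_j=2^{\,j-\ell}$.

\item[\textbf{($\mathcal{S}3$)}] Perform $\lceil\beta\log n\rceil$ independent runs
of $\mathcal{S}2$ in total, and let $A$ be the cheapest result.

\item[\textbf{($\mathcal{S}4$)}] Each node $v\notin A$ selects one edge to a
neighbor in $A$, called the \emph{link} of $v$. Define edge weights $w$ as
follows. Links, and edges with both ends in $A$, have weight $0$. For any other
edge $e$, let $w(e)$ be the largest weight of an endpoint of $e$ outside $A$.
Compute an \MST $T$ of $G$ under $w$, and output the non-leaf nodes of $T$.
\end{itemize}

\subsection{Analysis}
We first show that the output is a cheap CDS, and then implement the steps and
count rounds.

\subsubsection{Cost Related Analysis}
The first two lemmas are the two directions of the reduction. The third analyzes
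the sampling.

\begin{lemma}\label{lem:valid}
Every CDS is a hitting set.
\end{lemma}
\begin{proof}
Let $Q$ be a CDS. It intersects every $N[v]$ because it is dominating. Let $K$ be
a component of $G[V_t]$ for a level $t$. Since $Q$ dominates $K$, it has a node in
$K\cup\partial K$, and we are done unless that node is in $K$. We cannot have
$Q\subseteq K$, since then $V_t$ would be a superset of a CDS. So $G[Q]$ contains
a path from $K$ to $V\setminus K$, and the first node of this path outside $K$
lies in $\partial K$.
\end{proof}

\begin{lemma}\label{lem:tree}
If $A$ is a hitting set, then $\mathcal{S}4$ outputs a CDS of cost at most
$3\Cost(A)$.
\end{lemma}
\begin{proof}
The links exist because $A$ intersects every $N[v]$. As $n\ge3$, the non-leaf
nodes of a spanning tree form a CDS. A node $v\notin A$ is incident to exactly one
link, its own. If $v$ is not a leaf of $T$, it is therefore incident to a tree
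edge $e$ that is not a link, and $w(e)\ge c(v)$. Each edge has two endpoints, so
the output costs at most $\Cost(A)+2w(T)$. It remains to prove that
$w(T)\le\Cost(A)$.

Fix an integer $t\ge0$. Let $H_t=(V,\{e\in E:w(e)\le t\})$, and let $\kappa_t$ be
its number of components. We claim that
\begin{equation}\label{eq:components}
\kappa_t-1\le|A\setminus V_t|.
\end{equation}
The graph $H_t$ contains all links, so each of its components contains a node of
$A$. It also contains all edges of $G[A\cup V_t]$.
\begin{itemize}
\item If $V_t$ is a CDS, then so is $A\cup V_t$. Hence all of $A$ lies in one
component of $H_t$, and $\kappa_t=1$.
\item Otherwise $V_t=V_s$ for some level $s$. Consider a component of $H_t$ and a
node $a\in A$ in it. If $a\in V_t$, let $K$ be the component of $a$ in $G[V_t]$.
Then $\partial K$ is a constraint, so it contains a node $a'\in A$. This node lies
outside $V_t$, and $K\cup\{a'\}$ is connected in $H_t$. Thus every component of
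$H_t$ contains a node of $A\setminus V_t$, and $\kappa_t\le|A\setminus V_t|$.
\end{itemize}
This proves~\eqref{eq:components}. By Kruskal's rule, the edges of $T$ of weight
at most $t$ form a spanning tree of each component of $H_t$. So exactly
$\kappa_t-1$ edges of $T$ are heavier than $t$. Summing over all integers
$t\ge0$ gives
\[
w(T)=\sum_{t\ge0}(\kappa_t-1)\le\sum_{t\ge0}|\{a\in A:c(a)>t\}|=\Cost(A).
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sample}
Step $\mathcal{S}2$ always returns a hitting set, and its expected cost is at most
$6\log(2WM)\cdot\OPT$.
\end{lemma}
\begin{proof}
The value $d(v)$ never increases, and it is $0$ once $v\in A$. So during a phase
the set of candidates only shrinks, and since $p_\ell=1$, no candidate is left at
the end. Let $Q$ be an optimal CDS. By Lemma~\ref{lem:valid}, after the phase with
price $\lambda$ we have
\begin{equation}\label{eq:open}
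\#\{\text{open constraints}\}\le\sum_{v\in Q}d(v)
\le\sum_{v\in Q}\frac{c(v)}{\lambda}=\frac{\OPT}{\lambda}.
\end{equation}
After the last phase, $d(v)\le c(v)/(2W)<1$ for all $v$. The first sum
in~\eqref{eq:open} is then $0$, so $A$ is a hitting set.

The first phase costs nothing, because its candidates have $c(v)<d(v)/M\le1$.
Consider a later phase, with price $\lambda$, and condition on everything before
it. By~\eqref{eq:open}, it begins with at most $2\OPT/\lambda$ open constraints.
When a node $v$ joins $A$, charge $\lambda$ to each of the $d(v)$ constraints
containing $v$ that were open at the start of that iteration. These charges pay
for $c(v)$. We show that each constraint $R$ is charged at most $3$ times in
expectation. The phase then has expected cost at most
$3\lambda\cdot2\OPT/\lambda=6\OPT$, and the lemma follows because there are
$\log(2WM)$ phases after the first.

Let $k_j$ be the number of candidates in $R$ in iteration $j$ if $R$ is open at
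its start, and let $k_j=0$ otherwise. Let $X_j$ be the number of these $k_j$
candidates that join $A$, so that $R$ is charged $\sum_jX_j$ times. Given the
past, $X_j$ is binomial with parameters $k_j$ and $p_j$. In particular,
$\Ex[X_0]\le n2^{-\ell}\le1$. For $j<\ell$, we have $k_{j+1}\le k_j$ if $X_j=0$,
and $k_{j+1}=0$ otherwise. Hence
\[
\Ex[X_{j+1}]=2p_j\,\Ex[k_{j+1}]
\le2\,\Ex\big[k_jp_j(1-p_j)^{k_j}\big]
\le2\,\Ex\big[k_jp_j(1-p_j)^{k_j-1}\big]
=2\Pr[X_j=1].
\]
At most one $X_j$ is nonzero, so the events $X_j=1$ are disjoint. Therefore
$\sum_j\Ex[X_j]\le1+2=3$.
\end{proof}

\subsubsection{Speed Related Analysis}
The numbers of runs, phases and iterations are fixed in advance, so it only
remains to see what communication they need.

\begin{lemma}\label{lem:speed}
The algorithm can be implemented in $\Oh((D+\sqrt n\log^*n)\log^4n)$ rounds.
\end{lemma}
\begin{proof}
In $\mathcal{S}1$, the nodes first announce their weights to their neighbors. For
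each $t\in\{0,1,2,4,\dots,W\}$, one call of (T2) labels each component of $G[V_t]$
with its largest id. The set $V_t$ is a CDS exactly when it intersects every
$N[v]$ and all labels are equal, and this is checked with (T1).

In an iteration of $\mathcal{S}2$, each node $v$ finds $d(v)$ as follows. Every
node $u$ announces whether it is in $A$, and then whether $N[u]$ is open. Since
$v\in N[u]$ exactly when $u\in N[v]$, node $v$ can count the open constraints of
the first kind that contain it. Next we treat the levels $t$ one at a time. A node
of $V_t$ takes the value $1$ if it has a neighbor in $A\setminus V_t$, and $0$
otherwise. For a component $K$ of $G[V_t]$, the constraint $\partial K$ is open
exactly when the largest value in $K$ is $0$, and the nodes of $K$ learn this by
one call of (T2). If it is open, they announce the label of $K$ to their
neighbors. The number of distinct labels heard by a node $v\notin V_t$ is the
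number of open constraints of level $t$ that contain $v$. A node of $V_t$ lies in
no such constraint.

In $\mathcal{S}3$, the cost of each run is computed with (T1). In $\mathcal{S}4$,
each node announces whether it is in $A$, and then its link if it has one. Both
endpoints of each edge $e$ now know $w(e)$. After one call of (T3), every node
knows whether it is a leaf of $T$.

Since $W$ and $M$ are polynomial in $n$, there are $\Oh(\log n)$ runs, phases per
run, iterations per phase, and levels. In total we make $\Oh(\log^4n)$ calls of
the basic tools, each accompanied by $\Oh(1)$ rounds of announcements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sample} and Markov's inequality, each run of $\mathcal{S}2$
returns a hitting set that costs at most $12\log(2WM)\cdot\OPT$ with probability
at least $1/2$. The cheapest run meets this bound with probability at least
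$1-n^{-\beta}$. By Lemma~\ref{lem:tree}, the output is always a CDS, and with that
probability it costs at most $36\log(2WM)\cdot\OPT=\Oh(\OPT\log n)$.\footnote{The
constant need not depend on the polynomial that bounds the weights. In the proof
of Lemma~\ref{lem:sample}, a phase has expected cost at most
$\min\{3\lambda M,\,6\OPT\}$, and by~\eqref{eq:open} it costs nothing if
$\lambda>2\OPT$. Summing over $\lambda$ gives $6(\log M+2)\OPT$.} Returning to the
original weights loses a factor of at most $2$, and Lemma~\ref{lem:speed} bounds
the number of rounds.
\end{proof}

\section{Open Problems and Future Work}\label{sec:open}
Ghaffari~\cite[Section~4]{Gha} asked whether Theorem~\ref{thm:main} holds in
\vcongest, where in each round a node sends one common $\Oh(\log n)$-bit message
to all its neighbors. The algorithm above shows that it does. All announcements in
Lemma~\ref{lem:speed} have this form, as do the messages of (T1), and
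\cite[Theorem~B.2]{CGK} provides (T2) in this model. Tool (T3) can be replaced by
the $\Oh(\log n)$ steps of Bor\r{u}vka's algorithm. In each step, the components of
the current forest are labeled by (T2), and the labels are announced. Each
component then finds its lightest outgoing edge by (T2), and its endpoint of that
edge announces the choice.

Two questions remain. First, randomness enters only through step $\mathcal{S}2$.
A deterministic $\Oh(\log n)$ approximation for our hitting set instance in
$\tilde{\Oh}(D+\sqrt n)$ rounds would thus make the whole theorem deterministic.
Second, the question of~\cite{Gha} about the best leading constant in the ratio is
not settled here, since the reduction alone loses a constant factor.

\end{document}
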